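\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ff}{\mathrm{f}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\av}{\mathbf{a}}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\Kv}{\mathbf{K}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\Pd}{\Phi^{\mathrm{diag}}_{\la}}
\newcommand{\Po}{\Phi^{\mathrm{off}}_{\la}}

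\title{Stability of $N$ Fermions Plus a Different Particle\\ with Zero-Range Interactions: a Proof by Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N\geq2$ identical fermions of unit mass in three dimensions, coupled to one particle of mass $m$ by a zero-range interaction. Correggi, Dell'Antonio, Finco, Michelangeli and Teta proved that the energy form of this system is closed and bounded from below for $m>m^*(N)$, and unbounded from below for $m<m^*(2)$. We give a short, self-contained proof of both results, with the same thresholds. The charge is split according to its parity under the three coordinate reflections. One piece gives a non-negative contribution. Each of the others leads to a kernel of constant sign on a half-space, for which the Cauchy--Schwarz inequality gives the sharp constant. Partial waves, special functions and the Mellin transform are not needed.
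\end{abstract}

\section{Introduction}

A system of $N$ identical fermions of mass one in $\R^3$, interacting at zero range with a particle of mass $m$, has the formal Hamiltonian
\begin{equation}\label{formal}
-\frac1{2m}\Delta_{\xv_0}-\frac12\sum_{i=1}^N\Delta_{\xv_i}+g\sum_{i=1}^N\delta(\xv_0-\xv_i).
\end{equation}
This is a basic model for an impurity in a cold Fermi gas. After removing the centre of mass and renormalising $g$, one obtains from \eqref{formal} a quadratic form $\F_\al$, where $\al\in\R$ is proportional to the inverse scattering length \cite{DFT,FT,CDFMT}. The system is called stable if $\F_\al$ is bounded from below.

Stability is not automatic: three bosons with zero-range interactions collapse \cite{MF}, a phenomenon known as the Thomas effect. For two fermions and a third particle, the physical literature places the onset of the collapse at $m\simeq(13.607)^{-1}$ (see \cite{BH}). Rigorous instability results below this value were obtained in \cite{Sh,FT}. Correggi, Dell'Antonio, Finco, Michelangeli and Teta \cite{CDFMT} then proved that $\F_\al$ is closed and bounded from below if $m$ exceeds an explicit value $m^*(N)$, and that it is unbounded from below if $m<m^*(2)\simeq(13.607)^{-1}$.

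The heart of their proof is a sharp lower bound for the integral operator on $\R^3$ with kernel
\begin{equation}\label{T}
T_\zeta(\pv,\qv):=\frac1{p^2+q^2+2b\,\pv\cdot\qv+\zeta},\qquad b:=\frac1{m+1},\quad\zeta\geq0.
\end{equation}
They expand in spherical harmonics, remove $\zeta$ by a series expansion, and diagonalise each partial wave by a Mellin transform. They then show that the resulting symbols are monotone in the angular momentum, and minimise in the Mellin variable. The simplified account in \cite{CFT}, which treats $\al=0$, has the same steps and refers to \cite{CDFMT} for two of them. A different route was taken by Moser and Seiringer \cite{MS}. They isolate the negative part of the operator, estimate its kernel in absolute value, and exploit the antisymmetry. This gives stability for all $N$ under a condition which, evaluated numerically, holds for $m\geq0.36$. Their result is much stronger than that of \cite{CDFMT} for large $N$, but it reaches neither $m^*(2)\simeq0.0735$ nor $m^*(3)\simeq0.189$.

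In the present paper we obtain the sharp bound directly, from the following observation. Every function on $\R^3$ is the sum of an even function and of three functions, each odd in one Cartesian coordinate, and $T_\zeta$ does not couple these four pieces. On even functions $T_\zeta$ is non-negative. On functions odd in $p_z$ it acts through a kernel on the half-space $\{p_z>0\}$ which is \emph{pointwise} negative, and largest in modulus at $\zeta=0$. So nothing is lost by taking absolute values, and the Schur test with weight $p_z/p^3$ gives the sharp constant after one elementary integral. The same function, cut off to a shell, proves instability.

Several ingredients come from earlier work. The shift of momenta that leads to \eqref{T} is used in \cite{CDFMT}, as is the idea of a trial state with one fast particle and slow spectators. Our argument for even functions is that of \cite[Lemmas 2 and 3]{MS}. The Schur test with a homogeneous generalised ground state is a standard way to prove sharp inequalities of Hardy type \cite{LY,FLS}. Folding a kernel across a symmetry is the method of images; see \cite{FS} for an instance with non-local operators. The role of power-law $p$-wave solutions at the critical mass is well known in physics (see, e.g., \cite[Appendix A]{Pr}). The form of the energy bound \eqref{lower} was found for $N=2$ by Becker, Michelangeli and Ottolini \cite{BMO}. What is new here, to our knowledge, is the use of coordinate reflections in place of the whole partial wave analysis.

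Section \ref{sec:main} contains the definitions and the statements. Stability is proved in Section \ref{sec:stab} and instability in Section \ref{sec:inst}. The Appendix checks the routine facts which make the definition of $\F_\al$ consistent. No result of the works quoted above is used in the proofs.

\medskip
We fix some notation. A subscript $\ff$ denotes the subspace of totally antisymmetric functions, $\|\cdot\|$ is the $L^2$-norm, and $\hat\xi$ is the unitary Fourier transform of $\xi$. For $\pv=(p_x,p_y,p_z)\in\R^3$ we write $p=|\pv|$. We set $\Kv:=(\kv_2,\dots,\kv_{N-1})$, which is absent if $N=2$, and we denote by $\breve\Kv_i$ the list $(\kv_1,\dots,\kv_N)$ with $\kv_i$ omitted. Throughout,
\[
b=\frac1{m+1}\in(0,1),\qquad \nu:=\sqrt{1-b^2}=\frac{\sqrt{m(m+2)}}{m+1}.
\]

\section{Main results}\label{sec:main}

\subsection{The quadratic form $\F_\al$}

We recall the definitions of \cite{CDFMT}. In relative coordinates the free Hamiltonian $H_0$, with quadratic form $\F_0$, is the multiplication in Fourier space by
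\begin{equation}\label{E}
E(\kv_1,\dots,\kv_N):=\sum_{i}k_i^2+2b\sum_{i<j}\kv_i\cdot\kv_j=(1-b)\sum_ik_i^2+b\,\Big|\sum_i\kv_i\Big|^2 .
\end{equation}
For $\la>0$ let $G_\la:=(E+\la)^{-1}$ and
\[
L_\la(\kv_1,\dots,\kv_{N-1}):=2\pi^2\Big((1-b^2)\sum_ik_i^2+2b(1-b)\sum_{i<j}\kv_i\cdot\kv_j+\la\Big)^{1/2}.
\]
Completing the square in $\kv_N$ gives
\begin{equation}\label{square}
G_\la(\kv_1,\dots,\kv_N)^{-1}=\Big|\kv_N+b\sum_{i<N}\kv_i\Big|^2+\frac{L_\la(\kv_1,\dots,\kv_{N-1})^2}{4\pi^4}.
\end{equation}
By \eqref{E} and \eqref{square}, $L_\la\geq2\pi^2\sqrt\la$, and $L_\la$ is comparable to $(1+\sum_ik_i^2)^{1/2}$ for fixed $\la$.

The potential $\G_\la\xi$ of a charge $\xi\in H^{1/2}_\ff(\R^{3N-3})$ is defined by
\[
\widehat{\G_\la\xi}:=G_\la\sum_{i=1}^N(-1)^{i+1}\hat\xi(\breve\Kv_i).
\]
The energy of the charge is $\Phi^\la_\al[\xi]:=\al\|\xi\|^2+\Pd[\xi]+\Po[\xi]$, where
\begin{align*}
\Pd[\xi]&:=\int\dd\sv\,\dd\Kv\;L_\la(\sv,\Kv)\,|\hat\xi(\sv,\Kv)|^2,\\
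\Po[\xi]&:=(N-1)\int\dd\sv\,\dd\tv\,\dd\Kv\;\hat\xi^*(\sv,\Kv)\,G_\la(\sv,\tv,\Kv)\,\hat\xi(\tv,\Kv).
\end{align*}
Finally, the form $\F_\al$ in $L^2_\ff(\R^{3N})$ is
\begin{gather}
\dom(\F_\al):=\big\{\psi=\phi^\la+\G_\la\xi\;\big|\;\phi^\la\in H^1_\ff(\R^{3N}),\ \xi\in H^{1/2}_\ff(\R^{3N-3})\big\},\notag\\
\F_\al[\psi]:=\F_0[\phi^\la]+\la\|\phi^\la\|^2-\la\|\psi\|^2+N\Phi^\la_\al[\xi].\label{form}
\end{gather}
The map $\G_\la$ is bounded in $L^2$, the decomposition of $\psi$ is unique, and neither $\dom(\F_\al)$ nor $\F_\al$ depends on $\la$ (see the Appendix).

The thresholds are expressed through the function
\[
\Lambda(m,N):=\frac2\pi(N-1)(m+1)^2\bigg[\frac1{\sqrt{m(m+2)}}-\arcsin\frac1{m+1}\bigg]
=\frac2\pi(N-1)\int_0^1\frac{b\,u^2\,\dd u}{(1-b^2u^2)^{3/2}} .
\]
The last expression shows that $\Lambda(m,N)$ decreases strictly from $\infty$ to $0$ as $m$ runs over $(0,\infty)$.

\begin{definition}[Stability parameter]
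We denote by $m^*(N)$ the only value of $m$ for which $\Lambda(m,N)=1$.
\end{definition}

\begin{theorem}[Stability for $m>m^*(N)$]\label{stab}
If $N\geq2$ and $m>m^*(N)$, then $\F_\al$ is closed and bounded from below for every $\al\in\R$. It is non-negative for $\al\geq0$, while for $\al<0$
\begin{equation}\label{lower}
\F_\al[\psi]\geq-\frac{\al^2}{4\pi^4\big(1-\Lambda(m,N)^2\big)}\,\|\psi\|^2,\qquad\psi\in\dom(\F_\al).
\end{equation}
\end{theorem}

The bound stated in \cite{CDFMT} has $1-\Lambda$ in place of $1-\Lambda^2$. It follows from \eqref{lower}, since $0<\Lambda<1$.

\begin{theorem}[Instability for $m<m^*(2)$]\label{inst}
If $N\geq2$ and $m<m^*(2)$, then there is no $\al\in\R$ for which $\F_\al$ is bounded from below.
\end{theorem}

\subsection{The STM extension $H_\al$}

The Skornyakov--Ter-Martirosyan (STM) operator acts by $(H_\al+\la)\psi=(H_0+\la)\phi^\la$ on those $\psi=\phi^\la+\G_\la\xi$ for which $\phi^\la\in H^2_\ff$, $\xi\in H^{3/2}_\ff$ and
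\begin{equation}\label{bc}
\int\dd\kv_1\,\hat\phi^\la=\big(\al+L_\la(\breve\Kv_1)\big)\hat\xi(\breve\Kv_1)+\sum_{j=2}^N(-1)^j\int\dd\kv_1\,G_\la\,\hat\xi(\breve\Kv_j).
\end{equation}

\begin{corollary}[The Hamiltonian]
For $m>m^*(N)$, $\F_\al$ is the form of a unique self-adjoint operator. This operator extends $H_\al$ and obeys the lower bounds of Theorem \ref{stab}.
\end{corollary}

\begin{proof}
The form is densely defined, closed and bounded from below, so it defines a unique self-adjoint operator with the same lower bound \cite[Theorems VI.2.1 and VI.2.6]{K}. Let $\psi\in\dom(H_\al)$ and $\psi'=\phi'+\G_\la\xi'\in\dom(\F_\al)$. By antisymmetry and \eqref{bc},
\[
\langle\G_\la\xi',(H_0+\la)\phi^\la\rangle=N\int\dd\breve\Kv_1\;\hat\xi'(\breve\Kv_1)^*\int\dd\kv_1\,\hat\phi^\la=N\Phi^\la_\al[\xi',\xi],
\]
where two arguments denote the polarised form. Hence $\langle\psi',H_\al\psi\rangle=\F_\al[\psi',\psi]$ for all $\psi'\in\dom(\F_\al)$, which is the extension property.
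\end{proof}

\section{Closure and boundedness from below of $\F_\al$}\label{sec:stab}

We first reduce the charge form to a form on $\R^3$. Fix $\Kv$ and put
\[
\av:=\frac b{1+b}\sum_{i=2}^{N-1}\kv_i,\qquad\pv:=\sv+\av,\qquad\qv:=\tv+\av .
\]
This shift removes the terms of $E(\sv,\tv,\Kv)$ that are linear in $(\sv,\tv)$. Therefore
\[
G_\la(\sv,\tv,\Kv)=T_\zeta(\pv,\qv),\qquad\zeta=\zeta(\Kv):=E(-\av,-\av,\Kv)+\la\geq\la .
\]
By \eqref{square}, $L_\la(\sv,\Kv)^2/4\pi^4$ is the minimum of $T_\zeta(\pv,\qv)^{-1}$ over $\qv$, namely $\nu^2p^2+\zeta$. With $f_\Kv(\pv):=\hat\xi(\pv-\av,\Kv)$ we thus have
\begin{equation}\label{fibre}
\Pd[\xi]=2\pi^2\int\dd\Kv\,\dd\pv\,\sqrt{\nu^2p^2+\zeta}\;|f_\Kv(\pv)|^2,\qquad
\Po[\xi]=(N-1)\int\dd\Kv\;B_\zeta[f_\Kv],
\end{equation}
where
\[
B_\zeta[f]:=\int\dd\pv\,\dd\qv\;f^*(\pv)\,T_\zeta(\pv,\qv)\,f(\qv).
\]
Theorem \ref{stab} will follow from the next estimate, in which $\Lambda=\Lambda(m,N)$.

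\begin{proposition}[Bounds for $\Phi_0^\la$]\label{prop}
For all $m,\la>0$ and $\xi\in H^{1/2}_\ff(\R^{3N-3})$ the integral $\Po[\xi]$ converges absolutely, and
\begin{equation}\label{twosided}
(1-\Lambda)\,\Pd[\xi]\leq\Phi^\la_0[\xi]\leq\Big(1+\frac{N-1}{\nu(1-b)}\Big)\Pd[\xi].
\end{equation}
If $\Lambda<1$, then moreover
\begin{equation}\label{gap}
\Phi^\la_0[\xi]\geq2\pi^2\sqrt{(1-\Lambda^2)\la}\;\|\xi\|^2 .
\end{equation}
\end{proposition}

The proof comes after two lemmas. We shall compare $B_\zeta[f]$ with
\[
A[f]:=\int\dd\pv\;p\,|f(\pv)|^2
\]
by means of the Schur test. If $W\geq0$ is a symmetric kernel on a set $\Omega\subset\R^3$ and $w>0$, then
\begin{equation}\label{schur}
\int_{\Omega\times\Omega}\dd\pv\,\dd\qv\;W(\pv,\qv)\,|f(\pv)||f(\qv)|\leq\int_\Omega\dd\pv\,\frac{|f(\pv)|^2}{w(\pv)}\int_\Omega\dd\qv\;W(\pv,\qv)\,w(\qv),
\end{equation}
because $2|f(\pv)||f(\qv)|\leq|f(\pv)|^2w(\qv)/w(\pv)+|f(\qv)|^2w(\pv)/w(\qv)$. As a first application, note that
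\begin{equation}\label{crude}
0<T_\zeta(\pv,\qv)\leq\frac1{(1-b)(p^2+q^2)},\qquad\int\frac{\dd\qv}{q^2(p^2+q^2)}=\frac{2\pi^2}p .
\end{equation}
The choice $w=p^{-2}$ then gives
\begin{equation}\label{abs}
B_\zeta\big[\,|f|\,\big]\leq\frac{2\pi^2}{1-b}\,A[f].
\end{equation}
In particular, $B_\zeta[f]$ converges absolutely whenever $A[f]<\infty$.

The first lemma contains the integral which determines the critical mass.

\begin{lemma}[An explicit solution]\label{lem:h}
Let $h(\pv):=p_z/p^3$ and $\kappa:=2\pi^2\nu\,\Lambda(m,2)=4\pi b^{-2}(b-\nu\arcsin b)$. Then, for $\pv\neq0$,
\begin{equation}\label{eigen}
\int\dd\qv\;T_0(\pv,\qv)\,h(\qv)=-\kappa\,p\,h(\pv).
\end{equation}
\end{lemma}

\begin{proof}
The vector $\int\dd\qv\,T_0(\pv,\qv)\,\qv/q^3$ is well defined by \eqref{crude}, and it is parallel to $\pv$ by axial symmetry. Write $q=rp$, let $u$ be the cosine of the angle between $\pv$ and $\qv$, and substitute $bu=\sin\theta$. The component of the vector along $\pv/p$ is
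\[
\frac{2\pi}p\int_{-1}^1\dd u\,u\int_0^\infty\frac{\dd r}{1+r^2+2bur}
=\frac{2\pi}{p\,b^2}\int_{-\arcsin b}^{\arcsin b}\dd\theta\,\Big(\frac\pi2-\theta\Big)\sin\theta=-\frac\kappa p,
\]
since the integral over $r$ equals $(\frac\pi2-\theta)/\cos\theta$. So the vector is $-\kappa\,\pv/p^2$, and its third component gives \eqref{eigen}.
\end{proof}

The second lemma is the main step.

\begin{lemma}[Sharp lower bound for $B_\zeta$]\label{lem:key}
If $\zeta\geq0$ and $A[f]<\infty$, then $B_\zeta[f]\geq-\kappa\,A[f]$.
\end{lemma}

\begin{proof}
Both $A$ and $B_\zeta$ are invariant under the reflection of any one coordinate. Hence they have no cross terms between the even and the odd part of a function with respect to that coordinate. Split $f$ into its even and odd parts in $p_x$, split the even part with respect to $p_y$, and split the new even part with respect to $p_z$. This gives four pieces, over which $A$ and $B_\zeta$ are additive. One piece satisfies $f(-\pv)=f(\pv)$, and each of the other three is odd in some coordinate. As the coordinates play the same role, it suffices to treat two cases.

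\smallskip\noindent
\underline{Case $f(-\pv)=f(\pv)$.} We may replace the kernel of $B_\zeta$ by
\[
T_\zeta(\pv,-\qv)=\int_0^\infty\dd\tau\;e^{-\tau\zeta}\;e^{-\tau(1-b)p^2}\,e^{-\tau b|\pv-\qv|^2}\,e^{-\tau(1-b)q^2}.
\]
A Gaussian has a positive Fourier transform, so the integrand is a positive semi-definite kernel for each $\tau$. By Fubini's theorem, which applies thanks to \eqref{abs}, $B_\zeta[f]\geq0$.

\smallskip\noindent
\underline{Case $f$ odd in $p_z$.} Let $\bar\qv:=(q_x,q_y,-q_z)$ and $\Omega:=\{p_z>0\}$. Folding both integrals onto $\Omega$, we get
\[
B_\zeta[f]=-2\int_{\Omega\times\Omega}\dd\pv\,\dd\qv\;f^*(\pv)\,W_\zeta(\pv,\qv)\,f(\qv),
\]
with the symmetric kernel
\[
W_\zeta(\pv,\qv):=T_\zeta(\pv,\bar\qv)-T_\zeta(\pv,\qv)=4b\,p_zq_z\;T_\zeta(\pv,\bar\qv)\,T_\zeta(\pv,\qv).
\]
The product formula shows that $0\leq W_\zeta\leq W_0$ on $\Omega\times\Omega$. The function $h$ is positive on $\Omega$ and odd in $p_z$, so \eqref{eigen} can be written as
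\[
\int_\Omega\dd\qv\;W_0(\pv,\qv)\,h(\qv)=\kappa\,p\,h(\pv).
\]
Now \eqref{schur}, with $W=W_0$ and $w=h$, yields $|B_\zeta[f]|\leq2\kappa\int_\Omega\dd\pv\,p\,|f(\pv)|^2=\kappa A[f]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Absolute convergence and the upper bound follow from \eqref{fibre}, \eqref{abs} and $\nu p\leq\sqrt{\nu^2p^2+\zeta}$. Since $(N-1)\kappa=2\pi^2\nu\Lambda$, Lemma \ref{lem:key} and \eqref{fibre} give
\[
\Phi^\la_0[\xi]\geq2\pi^2\int\dd\Kv\,\dd\pv\,\Big(\sqrt{\nu^2p^2+\zeta}-\Lambda\,\nu p\Big)|f_\Kv(\pv)|^2 .
\]
The bracket is at least $(1-\Lambda)\sqrt{\nu^2p^2+\zeta}$, which proves \eqref{twosided}. If $\Lambda<1$, the Cauchy--Schwarz inequality in $\R^2$ gives $\Lambda\nu p+\sqrt{1-\Lambda^2}\sqrt\zeta\leq\sqrt{\nu^2p^2+\zeta}$. As $\zeta\geq\la$, this proves \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
By assumption $\Lambda<1$. From \eqref{form} and \eqref{gap} we obtain, for every $\la>0$,
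\[
\F_\al[\psi]\geq-\la\|\psi\|^2+N\Big(\al+2\pi^2\sqrt{(1-\Lambda^2)\la}\,\Big)\|\xi\|^2 .
\]
If $\al\geq0$, we drop the last term and let $\la\to0$. If $\al<0$, we choose $\la$ so that the bracket vanishes, and \eqref{lower} follows.

To prove that the form is closed, fix $\la$ with $|\al|\leq\pi^2(1-\Lambda)\sqrt\la$. Then $|\al|\|\xi\|^2\leq\frac12(1-\Lambda)\Pd[\xi]$, so by \eqref{twosided} $\Phi^\la_\al[\xi]$ is comparable to $\|\xi\|^2_{H^{1/2}}$. Since $\G_\la$ is bounded in $L^2$, it follows that
\[
\F_\al[\psi]+(\la+1)\|\psi\|^2\quad\text{is comparable to}\quad\|\phi^\la\|_{H^1}^2+\|\xi\|_{H^{1/2}}^2 .
\]
Thus $\dom(\F_\al)$, with the form norm, is isomorphic to the complete space $H^1_\ff\times H^{1/2}_\ff$.
\end{proof}

\section{Unboundedness from below of $\F_\al$}\label{sec:inst}

We cut off the function $h$ of Lemma \ref{lem:h}, dilate it to large momenta, and keep the remaining fermions at bounded momenta. Only the leading order in the dilation parameter is needed.

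\begin{proof}[Proof of Theorem \ref{inst}]
The assumption $m<m^*(2)$ means that $\kappa>2\pi^2\nu$. Let $f$ be equal to $h$ on the shell $S:=\{1<p<\rho\}$ and to zero elsewhere, so that $A[f]=\frac{4\pi}3\log\rho$. By \eqref{eigen}, \eqref{crude} and $|h(\pv)|\leq p^{-2}$,
\begin{align*}
\big|B_0[f]+\kappa A[f]\big|&=\bigg|\int_S\dd\pv\int_{\R^3\setminus S}\dd\qv\;h(\pv)\,T_0(\pv,\qv)\,h(\qv)\bigg|\\
&\leq\frac{16\pi^2}{1-b}\int_1^\rho\dd p\,\bigg(\int_0^1\frac{\dd q}{p^2}+\int_\rho^\infty\frac{\dd q}{q^2}\bigg)\leq\frac{32\pi^2}{1-b}.
\end{align*}
We can therefore fix $\rho$ so large that
\[
\mathcal E:=2\pi^2\nu A[f]+B_0[f]<0 .
\]

Let $U$ be the set of those $\Kv$ whose $N-2$ momenta all lie in the open unit ball. Choose an antisymmetric function $\eta(\Kv)$ with $\|\eta\|=1$ which vanishes outside $U$ (for $N=2$ take $\eta=1$). For $n\geq1$ set $f_n(\kv):=n^{-3/2}f(\kv/n)$ and
\[
\hat\xi_n(\kv_1,\dots,\kv_{N-1}):=\sum_{j=1}^{N-1}(-1)^{j+1}f_n(\kv_j)\,\eta(\kv_1,\dots,\kv_{j-1},\kv_{j+1},\dots,\kv_{N-1}).
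\]
This function is antisymmetric and has compact support, so $\xi_n\in H^{1/2}_\ff$. In the $j$-th term, $\kv_j$ is the only momentum outside the unit ball. The terms thus have disjoint supports, and $\|\xi_n\|^2=(N-1)\|f\|^2$. For fixed $\la>0$, the symmetry of $L_\la$ and dominated convergence give
\[
\frac{\Pd[\xi_n]}{(N-1)\,n}=\int\dd\pv\,\dd\Kv\;\frac{L_\la(n\pv,\Kv)}n\,|f(\pv)|^2|\eta(\Kv)|^2\xrightarrow[n\to\infty]{}2\pi^2\nu A[f].
\]

In the off-diagonal term we separate $\Kv\in U$ from $\Kv\notin U$. If $\Kv\in U$, then $\hat\xi_n(\sv,\Kv)=f_n(\sv)\eta(\Kv)$. If $\Kv\notin U$, then $\hat\xi_n(\sv,\Kv)$ vanishes unless $s<1$. Since $G_\la\leq1/\la$, the Cauchy--Schwarz inequality bounds the contribution of this second region by $(N-1)\frac{4\pi}{3\la}\|\xi_n\|^2$, which does not depend on $n$. Hence
\[
\frac{\Po[\xi_n]}{(N-1)\,n}=\int\dd\pv\,\dd\qv\,\dd\Kv\;n^2G_\la(n\pv,n\qv,\Kv)\,f(\pv)f(\qv)\,|\eta(\Kv)|^2+O(n^{-1})\xrightarrow[n\to\infty]{}B_0[f],
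\]
because $n^2G_\la(n\pv,n\qv,\Kv)$ tends to $T_0(\pv,\qv)$ and, by \eqref{E}, is at most $(1-b)^{-1}$ for $\pv,\qv\in S$.

We conclude that $\Phi^\la_\al[\xi_n]/n\to(N-1)\mathcal E<0$ for every $\al$. The states $\psi_n:=\G_\la\xi_n$ are bounded in $L^2$, while $\F_\al[\psi_n]\leq N\Phi^\la_\al[\xi_n]\to-\infty$.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For completeness we verify the three standard facts stated after \eqref{form}. They hold for every $m>0$.

\smallskip\noindent
\emph{Boundedness of $\G_\la$.} For $c,c'>0$ one has $\int\dd\kv\,(k^2+c^2)^{-1}(k^2+c'^2)^{-1}=2\pi^2/(c+c')$. By \eqref{square}, for $\la,\mu>0$,
\begin{equation}\label{GG}
\int\dd\kv_N\,G_\la G_\mu=\frac{4\pi^4}{L_\la+L_\mu},\qquad\text{and so}\qquad(\la-\mu)\int\dd\kv_N\,G_\la G_\mu=L_\la-L_\mu .
\end{equation}
The first identity with $\mu=\la$ gives $\|\G_\la\xi\|\leq N\pi\la^{-1/4}\|\xi\|$.

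\smallskip\noindent
\emph{Uniqueness of the decomposition.} Suppose that $\G_\la\xi\in H^1$, that is, $G_\la^{1/2}\sum_i(-1)^{i+1}\hat\xi(\breve\Kv_i)\in L^2$. Let $\breve\Kv_1$ range over a ball and $\kv_1$ over $\R^3$. On this set the terms with $i\geq2$ are square integrable, because $G_\la$ and $\kv_i$ are bounded. Hence so is $G_\la^{1/2}\hat\xi(\breve\Kv_1)$. Since $\int\dd\kv_1\,G_\la=\infty$, the function $\hat\xi$ vanishes on the ball. The ball is arbitrary, so $\xi=0$.

\smallskip\noindent
\emph{Independence of $\la$.} The identity $G_\la-G_\mu=(\mu-\la)G_\la G_\mu$ shows that $v:=\G_\la\xi-\G_\mu\xi$ belongs to $H^2_\ff$ and satisfies $(H_0+\mu)v=(\mu-\la)\G_\la\xi$. So the domain does not depend on $\la$, and $\phi^\mu=\phi^\la+v$. Expanding the square,
\begin{align*}
\F_0[\phi^\mu]+\mu\|\phi^\mu\|^2
&=\F_0[\phi^\la]+\mu\|\phi^\la\|^2+(\mu-\la)\big(2\operatorname{Re}\langle\phi^\la,\G_\la\xi\rangle+\langle v,\G_\la\xi\rangle\big)\\
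&=\F_0[\phi^\la]+\la\|\phi^\la\|^2+(\mu-\la)\|\psi\|^2+(\la-\mu)\langle\G_\mu\xi,\G_\la\xi\rangle .
\end{align*}
By antisymmetry, the last scalar product consists of $N$ equal diagonal terms and $N(N-1)$ equal off-diagonal ones. Using \eqref{GG} for the former and the identity for $G_\la-G_\mu$ for the latter, we find
\[
(\la-\mu)\langle\G_\mu\xi,\G_\la\xi\rangle=N\big(\Phi^\la_\al[\xi]-\Phi^\mu_\al[\xi]\big).
\]
Hence \eqref{form} takes the same value for $\la$ and for $\mu$.

\end{document}
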